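\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\begin{center}
{\large\bf A Short Proof of the Almost Lyapunov Theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Liu, Liberzon and Zharnitsky showed that solutions of a nonlinear system approach a small sublevel set of a candidate Lyapunov function, provided that the set where this function fails to decay has connected components of small volume. We give a short, self-contained proof of their theorem. The existence of a volume threshold follows from looking at a single ball. Their explicit constants, which allow the function to increase along solutions, follow from moving that ball, using only an inner product estimate, Fubini's theorem and an average.
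\end{abstract}

\section{Introduction}

Lyapunov's direct method deduces stability from a function $V$ whose derivative $\dot V$ along solutions is negative at every state other than the equilibrium. When the system is perturbed, or when the sign of $\dot V$ is tested by sampling, one may know only that $V$ decays outside a set of small volume. Such a $V$ is called an \emph{almost Lyapunov function}.

Liberzon, Ying and Zharnitsky \cite{LYZ} obtained a convergence result for these functions by comparing nearby solutions. Liu, Liberzon and Zharnitsky \cite{LLZ16,LLZ} then treated non-vanishing vector fields, and the main theorem of \cite{LLZ} has constants good enough to cover an example where $\dot V$ takes positive values. Later work extends the idea to systems with inputs, starting from a bound on the time spent in the bad set \cite{LL}. We know of no other proof of the theorem of \cite{LLZ}.

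The proof in \cite{LLZ} sweeps a disk normal to the trajectory through the bad set and computes the swept volume by a tube formula. Self-overlap of the tube is excluded in three cases, using the theorems of Fenchel and Schur. The change of $V$ in one passage through the bad set is estimated in four cases, and the passages are chained by induction.

Here we work with balls instead of normal disks. One ball already proves the theorem with unspecified constants. To recover the constants of \cite{LLZ}, we show by one inner product that a short arc of a solution cannot leave a small ball and return to it. A moving ball therefore keeps covering new points, and Fubini's theorem measures them, so no tube formula or comparison theorem is needed. A single averaging inequality then treats all passages at once.

The plan of turning a volume bound into a time bound, and the trapezoidal majorant for $\dot V$, are taken from \cite{LLZ}. Projecting the tangent of a curve onto a fixed direction is the device in the usual proof of Schur's theorem \cite[Sec.~5]{Sul}. Our volume count is a discrete version of the upcrossing argument by which Johnstone and Siegmund \cite{JS} derived Hotelling's tube formula. That a Lipschitz function cannot be large at a point without being positive on a ball is a standard observation; see \cite[App.~C.7]{KM} for a recent use in Lyapunov analysis. No result of these papers is assumed below.

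Section \ref{prelim} fixes notation. The theorem is stated in Section \ref{main} and proved in Section \ref{proof}. Section \ref{example} checks it against the example of \cite{LLZ}, and Section \ref{conclusion} concludes.

\section{Preliminaries}\label{prelim}

Consider the system
\begin{equation}\label{sys}
\dot x=f(x),\qquad x\in\mathbb R^n,\qquad f(0)=0,
\end{equation}
with $f$ locally Lipschitz. Let $V:\mathbb R^n\to[0,\infty)$ be positive definite and $C^1$, with locally Lipschitz gradient $V_x$, and write $\dot V:=V_x\cdot f$. Given $a>0$ and $0<c_1<c_2$, set
\[
D:=\{x:c_1\le V(x)\le c_2\},\qquad
\Omega:=\{x\in D:\dot V(x)\ge -aV(x)\}.
\]
We assume that $D$ is compact. Choose positive constants such that $|f|\le\bar L_0$ and $|V_x|\le M_1$ on $D$, and such that $f$ and $V_x$ are Lipschitz on $D$ with constants $L_1$ and $M_2$. Then $\dot V$ is Lipschitz on $D$ with constant
\[
\alpha:=M_1L_1+M_2\bar L_0 .
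\]
When $f$ has no zero in $D$, we also choose $\underline L_0>0$ with $|f|\ge\underline L_0$ on $D$ and put $\rho:=\underline L_0/L_1$.

We write $B_r(x)$ for the closed ball of radius $r$ about $x$, $\chi(k)$ for the volume of the unit ball of $\mathbb R^k$ (with $\chi(0)=1$), and $r_+:=\max\{r,0\}$. Statements about a solution refer to its maximal forward interval of existence. For the solutions in the theorem below, this interval is $[0,\infty)$ whenever $f$ is globally Lipschitz or $\{V\le c_2\}$ is bounded.

\section{Main result}\label{main}

The first part of the following statement is Theorem 3.1 of \cite{LLZ}. The second part makes its constants explicit.

\begin{Theorem}\label{thm}
In the setting of Section \ref{prelim}, suppose that $f$ has no zero in $D$ and that $\max_D\dot V<ac_1$. Then there are $\bar\epsilon,g,h>0$ with the following property. If $0\le\epsilon<\bar\epsilon$ and every connected component of $\Omega$ has volume at most $\epsilon$, then there is $T\ge0$ such that every solution of \eqref{sys} with $x(0)\in D$ and $V(x(0))<c_2-h\epsilon^{1/n}-g\epsilon$ satisfies
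\begin{equation}\label{concl}
V(x(t))<c_2\quad\forall t\ge0,\qquad
V(x(t))\le c_1+h\epsilon^{1/n}+g\epsilon\quad\forall t\ge T .
\end{equation}

The constants can be chosen as follows. Take any $b>0$ with $\max_D\dot V\le b<ac_1$, and any $\gamma\in(0,\rho)$ so small that $m:=ac_1-\alpha\gamma>b$. Put
\[
\sigma:=\chi(n-1)\gamma^{n-1},\qquad
\ell_1:=2\rho\Big(\pi-\arcsin\frac{\gamma}{\rho}\Big),\qquad
\tau_2:=\frac{(b+m)^2}{\alpha\bar L_0\,b}.
\]
Then one may take
\begin{equation}\label{const}
g=\frac{b}{\sigma\underline L_0},\qquad
h=M_1\chi(n)^{-1/n},\qquad
\bar\epsilon=\min\{\epsilon_0,\ \sigma\ell_1,\ \sigma\underline L_0\tau_2\},
\end{equation}
where $\epsilon_0>0$ solves $2h\epsilon_0^{1/n}+g\epsilon_0=c_2-c_1$.
\end{Theorem}

\begin{Remark}
In \cite{LLZ} the first conclusion is written as $x(t)\in D$. This has to mean that the solution never leaves through the outer level $V=c_2$, as in \eqref{concl}. Indeed, for $\dot x=-x$, $V=|x|^2$ and $a=1$, the set $\Omega$ is empty and every solution starting in $D$ crosses the inner level.
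\end{Remark}

\begin{Remark}
The constants of \cite{LLZ} depend on a parameter $\eta\in(0,1)$ with $\eta ac_1>b$ and $\gamma_\eta:=(1-\eta)ac_1/(\alpha+\eta aM_1)<\rho$. Choosing $\gamma=\gamma_\eta$ gives $m\ge\eta ac_1$. Our $g$ and $h$ are then theirs, $\sigma\ell_1$ is their threshold $\epsilon_1$, and $\sigma\underline L_0\tau_2$ is at least their threshold $\epsilon_2$. The condition $\epsilon<\epsilon_0$ is not listed in \cite{LLZ}, but the proof there also needs it, at the end of Section 4.4, where a solution is restarted from the level $c_1+h\epsilon^{1/n}$. Their exponential estimate is recovered in Remark \ref{exp}.
\end{Remark}

\section{Proof of theorem}\label{proof}

Fix $\epsilon$ as in the theorem and set
\[
\delta:=h\epsilon^{1/n},\qquad
U:=\{x:c_1+\delta<V(x)<c_2-\delta\},\qquad
\tau:=\frac{\epsilon}{\sigma\underline L_0}.
\]
Thus $b\tau=g\epsilon$ and $\tau<\tau_2$. Call a point $x\in U$ \emph{bad} if $\dot V(x)>-m$. There are three steps:
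\begin{enumerate}
\item The ball of radius $\gamma$ about a bad point lies in $\Omega$.
\item This ball covers new volume as it moves, so a solution cannot stay bad for longer than $\tau$.
\item Consequently $\dot V$ is negative on average.
\end{enumerate}

\subsection{The ball around a bad point}

\begin{Lemma}\label{ball}
If $x$ is bad, then $B_\gamma(x)\subseteq\Omega$.
\end{Lemma}

\begin{proof}
Let $r$ be the largest number in $(0,\gamma]$ with $B_r(x)\subseteq D$. On this ball $\dot V\ge-m-\alpha\gamma=-ac_1\ge-aV$. So the ball lies in one component of $\Omega$, and $\chi(n)r^n\le\epsilon$, that is, $M_1r\le\delta$. Since $x\in U$, the mean value theorem gives $c_1<V<c_2$ on $B_r(x)$. A slightly larger ball therefore still lies in $D$, which forces $r=\gamma$.
\end{proof}

\begin{Remark}\label{soft}
This already proves the first part of Theorem \ref{thm}. The lemma holds for any $\gamma>0$ with $m=ac_1-\alpha\gamma$. Take $\gamma=ac_1/(2\alpha)$, any $g>0$, $h$ as in \eqref{const}, and $\bar\epsilon=\min\{\epsilon_0,\chi(n)\gamma^n\}$. No ball of radius $\gamma$ fits in $\Omega$, so $\dot V\le-m=-ac_1/2$ throughout $U$. Hence $V(x(t))\le\max\{c_1+\delta,\,V(x(0))-mt\}$, and \eqref{concl} holds with $T=(c_2-c_1)/m$.

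This threshold is too small to let $V$ increase anywhere in $U$. The remaining two steps give the constants \eqref{const}, which do allow it.
\end{Remark}

\subsection{Volume covered by the moving ball}

\begin{Lemma}\label{volume}
Let $y$ be a $C^1$ unit-speed curve in $\mathbb R^n$ of length $\ell<\ell_1$, defined on $[0,\ell]$, such that the angle between $y'(s)$ and $y'(s')$ is always at most $|s-s'|/\rho$. Then
\begin{enumerate}
\item[\rm(i)] for every $z\in\mathbb R^n$, the set $\{s:|y(s)-z|\le\gamma\}$ is an interval or is empty;
\item[\rm(ii)] $\vol\big(\bigcup_sB_\gamma(y(s))\big)\ge\sigma\ell$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Translate and rescale so that $z=0$ and $\rho=1$. Suppose that some subarc has both ends in $B_\gamma(0)$, while the maximum $R$ of $|y|$ on it exceeds $\gamma$. Shift the parameter so that the maximum is attained at $y(0)$; then $y'(0)\perp y(0)$. After reversing the direction if necessary, one end of the subarc is $y(s)$ with $0<s\le\ell/2<\pi-\arcsin\gamma$. Consider the unit vector
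\[
\nu:=\cos\beta\;\frac{y(0)}{R}+\sin\beta\;y'(0),\qquad \beta:=\min\{s,\pi/2\}.
\]
For $0\le r\le s$, the angle between $\nu$ and $y'(r)$ is at most $\pi/2-\beta+r\le\pi$. So $\nu\cdot y'(r)\ge\sin(\beta-r)$, and
\[
|y(s)|\ge\nu\cdot y(s)\ge R\cos\beta+\int_0^s\sin(\beta-r)\,dr=(R-1)\cos\beta+\cos(s-\beta).
\]
If $s\le\pi/2$, the right side is $R\cos s+(1-\cos s)\ge\min\{R,1\}>\gamma$. Otherwise it is $\sin s>\gamma$. Both contradict $|y(s)|\le\gamma$.

(ii) For an integer $N>\ell/\gamma$, put $y_i:=y(i\ell/N)$, $K_i:=B_\gamma(y_i)$ and $d_i:=|y_i-y_{i-1}|\le\ell/N$. By (i), a point of $K_i\cap K_j$ with $i<j$ lies in $K_{j-1}$. Hence the crescents $K_i\setminus K_{i-1}$, $1\le i\le N$, are disjoint.

Take a line parallel to $y_i-y_{i-1}$ that passes within distance $r_N:=(\gamma^2-\ell^2/N^2)^{1/2}$ of $y_i$. It meets $K_i$ in a chord of length at least $d_i$, and $K_{i-1}$ in the same chord shifted by $d_i$. So it meets the crescent in a segment of length $d_i$. By Fubini's theorem, the crescents have total volume at least $\chi(n-1)\,r_N^{\,n-1}\sum_id_i$, which tends to $\sigma\ell$ as $N\to\infty$.
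\end{proof}

\begin{Corollary}\label{dwell}
If $x(t)$ is bad for all $t$ in an interval, then the interval has length at most $\tau$.
\end{Corollary}

\begin{proof}
On this interval $t\mapsto f(x(t))$ is Lipschitz, and its derivative has norm at most $L_1|f(x(t))|$ almost everywhere. So the unit tangent $f/|f|$ turns with angular speed at most $L_1$, while the solution moves with speed at least $\underline L_0$. Parametrized by arc length, the solution thus satisfies the angle condition of Lemma \ref{volume}.

If the interval were longer than $\tau$, the arc would be longer than $\epsilon/\sigma$. Since $\epsilon/\sigma<\ell_1$, it would contain a compact subarc of length $\ell\in(\epsilon/\sigma,\ell_1)$. The balls of radius $\gamma$ centered on this subarc form a connected set. It lies in $\Omega$ by Lemma \ref{ball} and has volume at least $\sigma\ell>\epsilon$ by Lemma \ref{volume}, a contradiction.
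\end{proof}

\subsection{Change of $V$ along a solution}

Let $A:=\alpha\bar L_0$ and $\psi(r):=\min\{b,Ar-m\}$, and let $\mu(r):=\int_0^1\psi(r\theta)\,d\theta$ be the mean of $\psi$ on $[0,r]$. The function $\mu$ is continuous and strictly increasing on $[0,\infty)$, with $\mu(0)=-m$ and
\[
\mu(r)=b\Big(1-\frac{\tau_2}{2r}\Big)\qquad\text{for } r\ge\frac{b+m}{A}.
\]
This range contains $\tau_2/2$ because $m>b$. Hence $\mu(\tau_2/2)=0$ and $\mu(\tau_2)=b/2$. As $\tau<\tau_2$, we get
\[
\kappa:=-\mu(\tau/2)\in(0,m],\qquad \mu(\tau)<b/2 .
\]

\begin{Lemma}\label{decay}
If a solution lies in $U$ during the interval $(s,t)$, then
\[
V(x(t))-V(x(s))\le g\epsilon-\kappa\,(t-s-2\tau)_+ .
\]
\end{Lemma}

\begin{proof}
The left side is the integral over $[s,t]$ of $u:=\dot V\circ x$, which is $A$-Lipschitz and at most $b$. Let $G$ be the closed subset of $[s,t]$ where $u\le-m$, and call the components of $[s,t]\setminus G$ \emph{gaps}. By Corollary \ref{dwell}, every gap has length at most $\tau$. If $G$ is empty, then $t-s\le\tau$ and the integral is at most $b\tau=g\epsilon$.

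Otherwise $u\le\psi(\operatorname{dist}(\cdot,G))$. So the mean of $u$ on a gap of length $r$ is at most $\mu(r/2)\le-\kappa$ if both ends of the gap are in $G$, and at most $\mu(r)\le b/2$ if only one is. Let $s':=\min G$ and $t':=\max G$. Since $u\le-\kappa$ on $G$, summing over the countably many gaps in $[s',t']$ gives $\int_{s'}^{t'}u\le-\kappa(t'-s')$. Each of $[s,s']$ and $[t',t]$ has length at most $\tau$ and contributes at most $b\tau/2=g\epsilon/2$. Finally, $t'-s'\ge(t-s-2\tau)_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Write $v(t):=V(x(t))$. We claim that for all $t\ge0$,
\begin{equation}\label{final}
v(t)\le g\epsilon+\max\big\{c_1+\delta,\ v(0)-\kappa(t-2\tau)_+\big\}.
\end{equation}
Assume first that $v<c_2-\delta$ on $[0,t)$. If $v(t)\le c_1+\delta$, there is nothing to prove. Otherwise let $s$ be the last time before $t$ with $v(s)\le c_1+\delta$, or $s=0$ if there is none. Lemma \ref{decay} on $(s,t)$ gives \eqref{final}.

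The right side of \eqref{final} is less than $c_2-\delta$, because $\epsilon<\epsilon_0$ and $v(0)<c_2-\delta-g\epsilon$. So there is no first time at which $v=c_2-\delta$, and \eqref{final} holds for all $t$. It implies \eqref{concl} with $T:=2\tau+(c_2-c_1)/\kappa$.
\end{proof}

\begin{Remark}\label{exp}
While the solution remains in $U$, Lemma \ref{decay} gives $v(t)\le v(0)+g\epsilon-\kappa t^*$ with $t^*:=(t-2g\epsilon/b)_+$. In particular, $v\le c_1+\delta$ at some time no later than $T$. Put $\lambda:=\kappa/c_2$. Since $v(0)+g\epsilon/2\le c_2$ and $1-\lambda t^*\le e^{-\lambda t^*}$, up to the first such time we have
\[
v(t)\le\Big(v(0)+\frac{g\epsilon}{2}\Big)e^{-\lambda t^*}+\frac{g\epsilon}{2}.
\]
The rate $\lambda$ is positive, continuous and strictly decreasing in $\epsilon\in[0,\bar\epsilon)$, and equals $m/c_2<a$ at $\epsilon=0$. This is the exponential estimate in Remark 3.1 of \cite{LLZ}.
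\end{Remark}

\section{Example and discussion}\label{example}

The planar example of \cite[Sec.~6]{LLZ} is
\[
f(x)=-p(x)\,x+2(x_2,-x_1),\qquad p(x)=\min\{101\,|x-x_c|-0.01,\ 1\},
\]
with $x_c=(0.8,0)$, $V=|x|^2$, $c_1=0.49$ and $c_2=1$. Here $\dot V=-2pV$, whose maximum is $b=\dot V(x_c)=0.0128>0$. For $a=1.9$ we have $\Omega\subseteq B_{0.01}(x_c)$, so we may take $\epsilon=\pi\cdot10^{-4}$.

Valid constants are $\underline L_0=1.4$, $\bar L_0=\sqrt5$, $M_1=M_2=2$ and $L_1=85>101\cdot0.81+\sqrt5$. With $\gamma=0.002$ we find $m\approx0.582$ and
\[
\sigma\ell_1\approx3.98\cdot10^{-4},\qquad
\sigma\underline L_0\tau_2\approx3.97\cdot10^{-4},\qquad
h\epsilon^{1/2}=0.02,\qquad
g\epsilon\approx7.2\cdot10^{-4}.
\]
Thus $\epsilon<\bar\epsilon$, and every solution starting in $D$ with $V<0.979$ eventually stays in $\{V\le0.511\}$. The argument of Remark \ref{soft} cannot give this, since $x_c\in U$ and $\dot V(x_c)>0$. The non-vanishing of $f$ and the bound $b<ac_1$, which that remark does not use, are what raise the threshold enough to include the example.

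\section{Conclusion}\label{conclusion}

We have proved the almost Lyapunov theorem of \cite{LLZ}, together with its explicit constants and exponential estimate, from three elementary facts. A bad point is the center of a ball contained in $\Omega$. This ball covers new volume at a definite rate as it follows a solution. A Lipschitz function that returns to a negative level often enough has negative mean. The first fact alone gives the existence of a volume threshold, and the other two give the larger threshold that permits temporary growth of $V$.

\end{document}
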